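# Sharp interior and boundary regularity for variational problems with a convexity constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhou proved interior $C^{1,\alpha}$ regularity, $\alpha=\min\{1,1/(q-1)\}$, for minimizers over $b$-convex functions when $b$ has non-negative cross-curvature. We show that the weak Ma–Trudinger–Wang condition is sufficient for this conclusion, and also necessary. Our estimate allows merely continuous coefficients. For ordinary convexity on smooth uniformly convex planar domains, we prove $C^{1,\alpha/2}$ regularity up to the boundary. This exponent is optimal, and in dimensions $n\ge3$ global $C^1$ regularity fails even on a ball. For the planar Rochet–Choné model with positive Lipschitz density, we prove global $C^1$ regularity on every bounded convex domain.

## 1. Introduction

### 1.1 Setting

Let $X,Y\subset\mathbb R^n$ be bounded open sets and let $d(x)=\operatorname{dist}(x,\partial X)$. Following [FKM], we assume for all $(x,y)\in\overline X\times\overline Y$:

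- **(B0)** $b\in C^4(\overline X\times\overline Y)$.
- **(B1)** $b_x(x,\cdot)$ and $b_y(\cdot,y)$ are diffeomorphisms of $\overline Y$ and $\overline X$ onto their ranges.
- **(B2)** $b_x(x,Y)$ and $b_y(X,y)$ are convex.

Let $y_b(x,\cdot)$ be the inverse of $b_x(x,\cdot)$, and put
$$\mathfrak S(\xi,\eta)=D_{p_kp_l}\big[b_{x_ix_j}(x,y_b(x,p))\big]\xi_i\xi_j\eta_k\eta_l .$$
Non-negative cross-curvature, **(B3)**, means $\mathfrak S\ge0$ for all $\xi,\eta$. The weak Ma–Trudinger–Wang condition, **(A3w)**, requires this only when $\xi\cdot\eta=0$. It is strictly weaker. For example, $b=\log|x-y|$ on two balls with disjoint closures satisfies (B0)–(B2) and has $\mathfrak S=2|\xi|^2|\eta|^2-4(\xi\cdot\eta)^2$.

A function $\ell=b(\cdot,y)+\text{const}$ with $y\in\overline Y$ is *$b$-affine with parameter $y$*. A real-valued supremum $u$ of such functions is *$b$-convex*. It is Lipschitz, and at each point it has a *support*: a $b$-affine $\ell\le u$ that equals $u$ there.

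Fix a $b$-affine $\ell_\emptyset$, and let $\mathcal U$ be the set of $b$-convex $u\ge\ell_\emptyset$. We minimize
$$L(u)=\int_X F(x,Du)+F^0(x,u)\,dx .$$
Here $F$ and $F^0$ are Borel and bounded on bounded sets, and $F$ is differentiable in $p$. In the notation of [WZ], $F(x,p)=F^1(x,y_b(x,p))$. We write $A=D_pF$ and $A_y(x)=A(x,b_x(x,y))$. For $q>1$ we put
$$W(p)=|p|^{q-2}p,\qquad \alpha=\min\{1,1/(q-1)\}.$$

### 1.2 Previous results

**Interior regularity.** For $b=x\cdot y$ and quadratic cost, $C^1$ regularity is due to Rochet–Choné [RC] and Carlier–Lachand-Robert [CLR], and $C^{1,1}_{\rm loc}$ regularity to Caffarelli–Lions [CL]. Under (B0)–(B3), with uniformly convex cost, Chen [Ch] proved $C^1$ regularity and McCann–Rankin–Zhang [MRZ1] proved $C^{1,1}_{\rm loc}$ regularity.

Wang and Zhou [WZ] proved $u\in C^{1,\alpha}_{\rm loc}$ for $q$-strongly convex $F$. They assume (B0)–(B3) and use bounds, uniform in $y$, on $A_y$ and $\operatorname{div}A_y$. They asked for the optimal regularity when $1<q<2$, and whether their result extends to the boundary.

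**Boundary regularity.** Recent work concerns the model functional $\int\frac12|Du-x|^2+u$. Chen, Figalli and Zhang [CFZ] observed that the global $C^1$ claim of [CLR] is proved there only in the interior. For this functional on planar convex domains, they state that $u\in C^1(\overline X)$, and that $u\in C^{1,1}(\overline X)$ if $|\{u=0\}|>0$. They also show that no modulus of continuity for $Du$ works for all convex domains.

The regularity proofs in [CFZ, §2], in the version available to me, use a boundary estimate from an early version of [MRZ2]. The October 2026 revision [MRZ2, Remark 1.9] reports that this estimate is incorrect as stated. It records $C^{0,1}\cap C^{1,1}_{\rm loc}$ as the best regularity known to its authors, even in the plane, and makes $u\in C^1(\overline X)$ a standing hypothesis (Assumption 1). We use none of these boundary claims.

### 1.3 New results

Our interior hypotheses are as follows.

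- **(F1)** $F(x,p')-F(x,p)-A(x,p)\cdot(p'-p)\ge|p'-p|\,\psi(|p'-p|)$ for $p,p'\in b_x(x,\overline Y)$. Here $\psi$ is nondecreasing, $\psi(0)=0$, and $\psi>0$ on $(0,\infty)$.
- **(F2)** $F^0(x,\cdot)$ is locally Lipschitz, uniformly in $x$.
- **(F3)** For every $y\in\overline Y$ we have $A_y=A_y'+A_y''$, where $|A_y'|+|\operatorname{div}A_y'|+|A_y''|\le M$ and $A_y''$ has a concave modulus of continuity $\omega$ independent of $y$.

The setting of [WZ] is the case of (B3), $\omega=0$ and $\psi(t)=\delta t^{1/\alpha}$.

**Theorem 1.** *Assume (B0)–(B2), (A3w) and (F1)–(F3). Every minimizer $u$ of $L$ over $\mathcal U$ is in $C^1(X)$. There are $c,C>0$ such that $y(x)=y_b(x,Du(x))$ satisfies*
$$\psi\big(c|y(x)-y(x')|\big)\le C\Big(\omega(|x-x'|)+\frac{|x-x'|}{d(x)}\Big)\quad\text{for }|x-x'|\le c\,d(x).\tag{1.1}$$
*In particular, if $\psi(t)=\delta t^{1/\alpha}$ and $\omega(r)=Mr^\beta$ with $0<\beta\le1$, then $u\in C^{1,\alpha\beta}_{\rm loc}(X)$.*

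The exponent $\alpha\beta$ is optimal for all $q$ and $\beta$ (§3.2). In particular, $C^{1,1}$ cannot be improved to $C^2$ when $1<q<2$.

**Theorem 2.** *Assume (B0)–(B2), and suppose (A3w) fails. Then there are $k>0$ and a smooth function $w$ such that $\int_X|Du|^2+k(u-w)^2$ has minimizers over $\mathcal U$, and none of them is in $C^1(X)$.*

Thus, under (B0)–(B2), the conclusion of the Wang–Zhou theorem holds for all their functionals **if and only if** (A3w) holds.

For the boundary results, let $b=x\cdot y$ and let $X$ be convex. Let $\mathcal K$ be the set of Lipschitz convex functions $v\ge\ell_\emptyset$ on $\overline X$. As in [WZ, §3.1], [CFZ] and [MRZ2], the gradient is unconstrained. We assume:

**(Q)** $F^0$ is differentiable in its second variable and satisfies (F2). For $p,p'$ in any bounded set there are $\delta,\Lambda>0$ with
$$\big(A(x,p)-A(x,p')\big)\cdot(p-p')\ge\delta|W(p)-W(p')|\,|p-p'|,$$
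$$|A(x,p)-A(x',p')|\le\Lambda\big(|x-x'|+|W(p)-W(p')|\big).$$

This includes the *Rochet–Choné functionals*
$$\int_X\big(H(Du)-x\cdot Du+u\big)\gamma\,dx,\tag{1.2}$$
where $\gamma$ is Lipschitz, $\inf\gamma>0$, and either $H=|p|^q/q$, or $q=2$ and $H$ is uniformly convex and $C^{1,1}$.

For (1.2), the restriction to Lipschitz functions loses nothing, by Choné's argument (see [CLR]). Withdrawing all products less profitable than the null product shows that $x\cdot Du-u-H(Du)$ is bounded below at a minimizer, so $Du$ is bounded.

**Theorem 3.** *Let $n=2$, assume (Q), and let $u$ minimize $L$ over $\mathcal K$. Put $Z=\{x\in\overline X:u=\ell_\emptyset\}$. Suppose that either*

*(a) $\partial X$ is $C^2$ with positive curvature, or*

*(b) $L$ has the form (1.2) and $|Z|>0$.*

*Then, with $C$ depending on the data and on $u$,*
$$|D(W(Du))|\le C\,d^{-1/2}\quad\text{a.e. in }X.\tag{1.3}$$
*Consequently $W(Du)\in C^{1/2}(\overline X)$ and $u\in C^{1,\alpha/2}(\overline X)$. Moreover:*

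*(c) If $L$ has the form (1.2), then $u\in C^1(\overline X)$ for every bounded convex $X\subset\mathbb R^2$.*

Part (c) establishes Assumption 1 of [MRZ2]. Part (b) applies to all strictly convex domains, and to Rochet and Choné's squares $(a,a+1)^2$; see §4.2.

**Theorem 4.** *Let $q>1$, $n\ge2$ and $X=B_1(e_n)$. There are $N>0$, $f\in L^\infty(X)$ and an affine $\ell_\emptyset$ such that*
$$\int_X \tfrac1q|Dv|^q+N(x-e_n)\cdot Dv+fv$$
*has a minimizer $u$ over $\mathcal K$ with the following property. If $n=2$, then $u\notin C^{1,\theta}(\overline X)$ for every $\theta>\alpha/2$. If $n\ge3$, then $u\notin C^1(\overline X)$.*

These functionals satisfy (Q), so both the exponent and the dimension in Theorem 3(a) are sharp. I do not claim that $\alpha/2$ is sharp in the smaller class (1.2). In particular, the $C^{1,1}$ statement of [CFZ] for constant density and quadratic cost is neither proved nor contradicted here.

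## 2. The interior estimate

We write $s\approx t$ when $cs\le t\le Cs$. By compactness, the maps in (B1) are uniformly bi-Lipschitz. By (B1) and (B2), $X$ is a Lipschitz domain. If $\ell,\ell'$ have parameters $y,y'$, then on $\overline X$
$$|D(\ell-\ell')|\approx|y-y'|,\quad |D^2(\ell-\ell')|\le C|y-y'|,\quad \operatorname{Lip}(\ell-\ell')\le C_*|y-y'|.\tag{2.1}$$
The first two estimates also hold in the coordinates $z=b_y(x,y)$.

We use two known facts.

**Loeper's theorem** ([Lo, Theorems 3.1–3.2]; see also [KM]). Under (B0)–(B2), condition (A3w) is equivalent to the following property.

**(L)** Suppose $b_x(\bar x,y_\theta)=(1-\theta)b_x(\bar x,y_0)+\theta b_x(\bar x,y_1)$ for $\theta\in[0,1]$. If $b$-affine functions $\ell_\theta$ with parameters $y_\theta$ agree at $\bar x$, then $\ell_\theta\le\max\{\ell_0,\ell_1\}$ on $\overline X$.

Since (A3w) is symmetric in $x$ and $y$, it also gives:

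**(L′)** $b(\cdot,y')-b(\cdot,y)$ has convex sublevel sets in the coordinates $z=b_y(\cdot,y)$.

**Gauss–Green formula** [An]. If $B\in L^\infty(X;\mathbb R^n)$ and $\operatorname{div}B\in L^1(X)$, there is a function $g$ on $\partial X$ with $|g|\le\|B\|_\infty$ such that
$$\int_XB\cdot D\phi=\int_{\partial X}g\phi-\int_X\phi\operatorname{div}B\quad\text{for all Lipschitz }\phi.\tag{2.2}$$

**Proposition 5.** *Under the hypotheses of Theorem 1, let $\ell_0$ support $u$ at $x_0\in X$, and put $d=d(x_0)$. Suppose $|x_1-x_0|\le r\le cd$ and $h:=u(x_1)-\ell_0(x_1)>0$. Then*
$$\psi(ch/r)\le C\big(\omega(r)+r/d\big).$$

The competitor below is a variant of those in [CL] and [MRZ1]. Step 2 is a form of the quantitative quasiconvexity of Guillen and Kitagawa [GK].

*Proof.* **Step 1: the competitor.** Let $\ell_1$ support $u$ at $x_1$, and let $y_0,y_1$ be the parameters of $\ell_0,\ell_1$. The function $\ell_1-\ell_0$ equals $h$ at $x_1$ and is nonpositive at $x_0$. Hence $|y_1-y_0|\ge h/(C_*r)$.

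On the curve $y_\theta$ of (L) with $\bar x=x_1$, choose a point $y$ with
$$|y-y_0|=\frac h{2C_*r}.$$
Let $\ell$ have parameter $y$ and satisfy $\ell(x_1)=u(x_1)$. Put
$$\phi=(\ell-u)_+,\qquad S=\{x\in X:\phi>0\},\qquad g=\ell-\ell_0 .$$
By (L), $\ell\le\max\{\ell_0+h,\ell_1\}$. On $S$ we have $\ell>u\ge\max\{\ell_0,\ell_1\}$, and therefore
$$0<\phi\le g\le h\quad\text{on }S.\tag{2.3}$$
Also $\phi(x_0)\ge g(x_1)-C_*r|y-y_0|=h/2$.

**Step 2: volume and trace.** In this step we use the coordinates $z=b_y(x,y)$. They change distances, volumes and surface measures by bounded factors. In these coordinates $X$ is convex, and so is $S$, by (L′). Let $z_0$ correspond to $x_0$. We claim that, for a fixed small $\theta>0$,
$$\phi\ge h/4\quad\text{on }z_0+\theta(S-z_0).\tag{2.4}$$

Let $\ell'\le u$ be $b$-affine and put $k=\ell'-\ell$. By (L′), $D^2k\ge0$ on $(Dk)^\perp$. By (2.1), $|D^2k|\le C|Dk|$. Splitting $\xi$ into components parallel and orthogonal to $Dk$ gives
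$$D^2k[\xi,\xi]\ge-C|\xi|\,|Dk\cdot\xi|.$$
So for $z\in S$, the function $\kappa(t)=k(z_0+t(z-z_0))$ satisfies
$$\kappa''\ge-C|\kappa'|,\qquad\kappa(0)\le-h/2,\qquad\kappa(1)\le0.$$
If $\kappa(\theta)>-h/4$, then $\kappa'\ge h/(4\theta)$ somewhere in $(0,\theta)$. Gronwall's inequality then gives $\kappa'\ge ch/\theta$ on $[\theta,1]$. For small $\theta$ this forces $\kappa(1)>0$, a contradiction. Taking the supremum over $\ell'$ proves (2.4). Hence
$$\int_X\phi\ge ch|S|.\tag{2.5}$$

Next, $n|S|=\int_{\partial S}(z-z_0)\cdot\nu$. The integrand is nonnegative, and it is at least $cd$ a.e. on $\partial S\cap\partial X$. Thus $\mathcal H^{n-1}(\partial S\cap\partial X)\le C|S|/d$, as in [CLR, Ch]. With (2.3) and (2.5) this gives
$$\int_{\partial X}\phi\le\frac Cd\int_X\phi.\tag{2.6}$$

**Step 3: a Poincaré inequality.** Return to the coordinates $x$, and let $\Xi=g\,Dg/|Dg|^2$. By (2.1), $|Dg|\approx h/r$ and $|D^2g|\le Ch/r$. By (2.3), on $\overline S$ we have
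$$|\Xi|\le Cr,\qquad\operatorname{div}\Xi\ge1-Cr\ge\tfrac12.$$
The divergence theorem for $\phi\,\Xi$ gives $\int_X\phi\le Cr\big(\int_X|D\phi|+\int_{\partial X}\phi\big)$. Since $r\le cd$, (2.6) lets us absorb the last term. With $I=\int_X|D\phi|$, we obtain
$$\int_X\phi\le CrI,\qquad\int_{\partial X}\phi\le C\frac rdI,\qquad \frac I{|S|}\ge c\frac hr.\tag{2.7}$$

**Step 4: energy comparison.** The function $u+\phi=\max\{u,\ell\}$ belongs to $\mathcal U$. Minimality, (F2), and (F1) at $p=D\ell(x)$ give
$$\int_X|D\phi|\,\psi(|D\phi|)\le\int_XA_y\cdot D\phi+C\int_X\phi.\tag{2.8}$$
At least half of $I$ comes from the set where $|D\phi|\ge I/(2|S|)$. So the left side is at least $\frac12I\,\psi(ch/r)$.

Extend the components of $A_y''$ to $\mathbb R^n$ with the same bound and modulus, and mollify at scale $r$. The resulting field $B$ satisfies $|B|\le C$, $|B-A_y''|\le C\omega(r)$ and $|DB|\le C\omega(r)/r$. Apply (2.2) to $A_y'+B$. By (2.7), the right side of (2.8) is at most
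$$C\omega(r)I+C\Big(1+\frac{\omega(r)}r\Big)\int_X\phi+C\int_{\partial X}\phi\le C\Big(\omega(r)+\frac rd\Big)I .$$
Dividing by $I>0$ completes the proof. ∎

*Proof of Theorem 1.* Let $\ell_0,\ell'$ be supports at $x_0,x'$ with parameters $y_0\ne y'$. Let $r>0$ satisfy $2|x'-x_0|\le r\le c\,d(x_0)$. The function $k=\ell'-\ell_0$ is nonnegative at $x'$. Put $x_1=x'+\frac r2Dk(x')/|Dk(x')|$. By (2.1),
$$h=u(x_1)-\ell_0(x_1)\ge k(x_1)\ge cr|y'-y_0| .$$
Proposition 5 gives $\psi(c|y'-y_0|)\le C(\omega(r)+r/d(x_0))$.

Taking $x'=x_0$ and $r\to0$ shows that the support parameter $y(x_0)$ is unique. Taking $r=2|x'-x_0|$ gives (1.1), so $y(\cdot)$ is continuous. Finally,
$$0\le u(x')-\ell_0(x')\le k(x')-k(x_0)\le C_*|y(x')-y(x_0)|\,|x'-x_0|.$$
Hence $u$ is differentiable, and $Du(x)=b_x(x,y(x))$ is continuous. ∎

**Corollary 6.** *Assume (Q). If $u$ minimizes $L$ over $\mathcal K$, then $W(Du)$ is locally Lipschitz in $X$.*

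*Proof.* Take $Y$ to be a large ball. Then (F3) holds with $\omega(r)=\Lambda r$. The function $\psi_p(t)=(|p|+t)^{q-2}t$ is increasing in $t$, and it is standard that $|W(p')-W(p)|\approx\psi_p(|p'-p|)$. Integrating (Q) along segments gives (F1) at the base point $p$, with $\psi=c\psi_p$.

Proposition 5 uses (F1) only at $p=y$. Since $|y-y_0|\approx h/r$, we have $\psi_y(ch/r)\approx\psi_{y_0}(h/r)$. The preceding proof therefore gives
$$|W(y')-W(y_0)|\le C\psi_{y_0}(|y'-y_0|)\le C|x'-x_0|/d(x_0).\qquad∎$$

## 3. Sharpness of the interior result

### 3.1 Proof of Theorem 2

We use Loeper's obstruction to $C^1$ approximation [Lo]. Since (L) fails, there are $\bar x$ and $\ell_0,\ell_1,\ell_\theta$ as in (L) such that $\ell_\theta>v:=\max\{\ell_0,\ell_1\}$ somewhere. By continuity we may take $\bar x\in X$. Adding a common constant, we may assume $v\in\mathcal U$.

Choose smooth $w_k$ with $\|w_k-v\|_\infty\le1/k$, and let $L_k(u)=\int|Du|^2+k(u-w_k)^2$. The set $\mathcal U$ is equi-Lipschitz and closed under uniform limits, so $L_k$ has minimizers. Since $L_k(v)\le C$, any sequence of minimizers $u_k$ converges to $v$ in $L^2$, and hence uniformly.

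Suppose that $u_k\in C^1(X)$ along a subsequence. We have
$$v-\ell_\theta\ge(1-\theta)\ell_0+\theta\ell_1-\ell_\theta\ge-C|x-\bar x|^2 .$$
So $v-\ell_\theta+(C+1)|x-\bar x|^2$ has a strict minimum at $\bar x$. The minimum points $x_k$ of $u_k-\ell_\theta+(C+1)|x-\bar x|^2$ therefore tend to $\bar x$, and $Du_k(x_k)\to D\ell_\theta(\bar x)$. By (B1), the supports of $u_k$ at $x_k$ converge to $\ell_\theta$. Hence $\ell_\theta\le v$, a contradiction. So for large $k$ no minimizer of $L_k$ is $C^1$. ∎

### 3.2 The exponents

Take (1.2) with $X=(0,1)$, $Y=(-2,2)$, $H=|p|^q/q$, $\ell_\emptyset=0$ and $\gamma=1+(x-x_*)_+^\beta$. Replacing a competitor by its minimum value to the left of a minimum point does not increase $L$. So we may assume $v'\ge0$. By Fubini's theorem,
$$L(v)=v(0)\int_0^1\gamma+\int_0^1\Big(\frac{|v'|^q}q-\vartheta v'\Big)\gamma,\qquad \vartheta(x)=x-\frac1{\gamma(x)}\int_x^1\gamma .$$
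Since $\vartheta$ is increasing, the minimizer is given by $u(0)=0$ and $u'=\vartheta_+^{1/(q-1)}$. Moreover $\vartheta(x)-\vartheta(x_*)\approx(x-x_*)^\beta$ as $x\downarrow x_*$.

For $q\ge2$, choose $x_*\in(0,1)$ with $\vartheta(x_*)=0$. For $q<2$, choose $x_*$ near $1$, so that $\vartheta(x_*)>0$. In both cases $u'$ has Hölder exponent exactly $\alpha\beta$. If $\alpha\beta=1$, then $u''$ jumps at $x_*$.

## 4. Boundary regularity in the plane

We prove Theorem 3. Put
$$U=W(Du),\qquad V=A(x,Du),\qquad f=F^0_z(x,u),\qquad\mu=|DU|.$$
By Corollary 6, $U$ and $V$ are bounded and locally Lipschitz, and $u\in C^1(X)$.

The bound $\mu\le Cd^{-1/2}$ implies $U\in C^{1/2}(\overline X)$. To see this, fix $o\in X$; by convexity, $d(x+\tau(o-x))\ge\tau d(o)$. Given $x,x'$, take $\tau=|x-x'|/\operatorname{diam}X$ and integrate along the polygonal path through $x$, $x+\tau(o-x)$, $x'+\tau(o-x')$ and $x'$. So in cases (a) and (b) it suffices to prove (1.3).

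### 4.1 The first variation

Let $X_0\subset X$ be a Borel set of full measure on which $Du$, $U$ and $V$ are differentiable, and on which $Du=0$ implies $\mu=0$. At points of $X_0$ with $Du\neq0$ we have $\mu\approx|Du|^{q-2}|D^2u|$.

Let $x\in X_0$ and let $\xi$ be a unit eigenvector of $D^2u(x)$, with eigenvalue $\lambda$. Then $Du(x+t\xi)=Du(x)+t\lambda\xi+o(t)$, and (Q) gives
$$\partial_\xi V\cdot\xi\ge\delta|\partial_\xi U|-\Lambda .$$
(If $\lambda=0$, then $\partial_\xi U=0$ and only the second inequality of (Q) is needed.) Summing over an eigenbasis,
$$\operatorname{div}V\ge\delta\mu-2\Lambda.\tag{4.1}$$

The flux of $V$ through the boundaries of smaller homothetic copies of $X$ is bounded. Hence (4.1) implies $\operatorname{div}V\in L^1(X)$ and $\mu\in L^1(X)$. By (2.2), the first variation
$$\sigma(\phi)=\int_XV\cdot D\phi+f\phi$$
is a finite signed measure, namely $\sigma=(f-\operatorname{div}V)\,dx+g\,\mathcal H^1|_{\partial X}$ with $g$ bounded. Every line that meets $X$ is $|\sigma|$-null.

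Let $T$ be the intersection of $\overline X$ with one or two half-planes bounded by such lines, and let $\nu_T$ be its outer normal. Since $V$ is bounded and continuous in $X$, Lipschitz cutoffs give, for Lipschitz $\phi$,
$$\sigma(\phi1_T)=\int_T(V\cdot D\phi+f\phi)-\int_{\partial T\cap X}\phi\,V\cdot\nu_T.\tag{4.2}$$

### 4.2 Sweeping

We use the sweeping idea of [RC], developed further in [MRZ2]. Minimality gives $\sigma(v)\ge0$ for every Lipschitz convex $v\ge0$, and $\sigma(u-\ell_\emptyset)=0$. Let $m=\sigma(1)\ge0$.

If $m>0$, put $\bar z=m^{-1}\int x\,d\sigma$. Testing with nonnegative affine functions shows that $\bar z\in\overline X$. Subtracting a supporting affine function at $\bar z$ then gives
$$\sigma(v)\ge m\,v(\bar z)\quad\text{for all Lipschitz convex }v.$$
In particular $\bar z\in Z$. If $m=0$, the same inequality holds with any $\bar z$, by adding a constant to $v$. In both cases equality holds for $v=u$, and the inequality extends to continuous convex $v$ by approximation.

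Strassen's theorem [St] says the following. If finite positive measures on a compact convex set satisfy $\int v\,d\rho_1\le\int v\,d\rho_2$ for all continuous convex $v$, then $\rho_2=\int\pi_x\,d\rho_1(x)$ for a measurable family of probability measures $\pi_x$ with barycenter $x$.

Apply this with $\rho_1=\sigma_-+m\delta_{\bar z}$ and $\rho_2=\sigma_+$. For bounded Borel $\phi$ we get
$$\sigma(\phi)=\int\big(\pi_x(\phi)-\phi(x)\big)\,d\sigma_-(x)+m\,\pi_{\bar z}(\phi).\tag{4.3}$$
Equality for $v=u$ forces $\pi_x(u)=u(x)$ for $\rho_1$-a.e. $x$. For such $x$, the measure $\pi_x$ is concentrated where $u$ equals a supporting affine function at $x$. Thus
$$u\text{ is affine on }[x,x']\text{ for }\pi_x\text{-a.e. }x'.\tag{4.4}$$

If $m>0$, then $\pi_{\bar z}$ is concentrated on the convex set $Z$, so $\sigma_+(Z)\ge m$. Therefore
$$m>0\ \Longrightarrow\ |Z|>0,\text{ or }Z\text{ is a nondegenerate segment in }\partial X.\tag{4.5}$$

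For (1.2) we have $m=\int\gamma>0$, so $|Z|>0$ on strictly convex domains. The same holds on $(a,a+1)^2$ when $\gamma=1$, $H=|p|^q/q$ and $\ell_\emptyset=0$. There the minimizer is unique, so $Z$ is symmetric about the diagonal and cannot be a nondegenerate segment in a side.

The *leaf* through $x\in X$ is the subset of $\overline X$ where $u$ equals its tangent plane at $x$. Leaves are convex, and distinct leaves are disjoint in $X$. A leaf that is a nondegenerate segment is a *ray*. A ray with both endpoints on $\partial X$ is a *chord*. Rays cannot be crossed, in the following sense.

**(N)** If $u$ is affine on a segment $I\subset\overline X$ whose relative interior meets a ray $K$, then $I\subset K$.

Indeed, $u$ minus the tangent plane along $K$ is affine and nonnegative on $I$, and it vanishes at an interior point of $I$.

A chord $K$ cuts $\overline X$ into two closed pieces $\Omega_K$ and $\Omega_K'$. If $m>0$, then (N) and (4.5) show that exactly one piece contains $Z$; we call that piece $\Omega_K'$. If $m=0$, either labelling is allowed.

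By (4.3), (4.4) and (N), we have $\sigma(\Omega_K)\ge0$ and $\sigma(\Omega_K')\ge m$. The sum is $m$, so $\sigma(\Omega_K)=0$. Let $\mathbf n$ be the unit normal to $K$ pointing into $\Omega_K$. Then (4.2) gives
$$\int_KV\cdot\mathbf n=-\int_{\Omega_K}f.\tag{4.6}$$

### 4.3 Two estimates along rays

**Lemma 7.** *There is $C_1$ such that a.e. $x$ with $\mu(x)>C_1$ lies on a ray $K=[e,e']$ with $e\in\partial X$ and $r\le R/2$, where $r=|x-e|$ and $R=|e'-e|$. If $K$ is not a chord, then $\mu(x)\le CR/r$.*

*Proof.* By (4.1), for large $C_0$ the density of $\sigma$ is negative a.e. outside $G=\{x\in X_0:\mu\le C_0\}$. So $\sigma_+$ is concentrated on $G\cup\partial X$. It follows that, for Lebesgue-a.e. $x\in X\setminus G$, the measure $\pi_x$ is concentrated on $K\cap(G\cup\partial X)$, where $K$ is the leaf through $x$. In particular $K\neq\{x\}$.

There are only countably many two-dimensional leaves, and $\mu=0$ a.e. on them. So we may assume that $K$ is a ray. Then $x=\theta x'+(1-\theta)x''$ for some $\theta\in(0,1)$ and $x',x''\in K\cap(G\cup\partial X)$.

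Let $w$ be $u$ minus its tangent plane at $x$. Convexity gives $w(x+\xi)\le\theta w(x'+\xi/\theta)$. If $x'\in G$, this yields $D^2u(x)\le D^2u(x')/\theta$. Since $Du(x')=Du(x)\ne0$, we get $\mu(x)\le C/\theta$. There are three cases.

- If $x',x''\in G$, we may assume $\theta\ge1/2$, and then $\mu(x)\le C$.
- If $x'\in G$ and $e:=x''\in\partial X$, then $\theta\ge r/R$ and $\mu(x)\le CR/r$. For large $C_1$ this forces $r\le R/2$.
- If $x',x''\in\partial X$, then $K$ is a chord, and we let $e$ be the endpoint nearer to $x$. ∎

For such $x$, choose orthonormal coordinates $(t,\eta)$ with $e=(0,0)$, $x=(r,0)$ and $e'=(R,0)$. Put $y=Du(x)$. The next lemma is the main boundary estimate.

**Lemma 8.** *For a.e. $x$ as in Lemma 7, $X$ has a supporting line at $e$ with outer normal $\mathbf N=(-1,a)$ such that $\Gamma=A(e,y)\cdot\mathbf N$ satisfies*
$$\mu(x)\le C\Big(\frac sr+\frac{\Gamma_+}s\Big)\quad\text{for all }s\in[r,R].\tag{4.7}$$
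*If $K$ is a chord, there is also a supporting line at $e'$, with outer normal $\mathbf N'=(1,-a')$, such that $\mu(x)\le CR/r$ if $\Gamma':=A(e',y)\cdot\mathbf N'\le0$.*

*Proof.* **Nearby rays.** A subset of $\mathbb R^4$ has at most countably many isolated points. After discarding countably many rays, we may therefore find rays $K_j=[e_j,e_j']\ne K$ with $e_j\in\partial X$, $e_j\to e$ and $e_j'\to e'$. If $K$ is a chord, we may take the $K_j$ to be chords.

For large $j$, the ray $K_j$ lies on a line $\eta=w_j(t)$, with $w_j$ affine and $w_j\to0$. Distinct rays do not meet in $X$, so $w_j$ eventually has no zero on any given compact subinterval of $(0,R)$. After reflecting and passing to a subsequence, we have $\varepsilon_j:=w_j(r)>0$ and $w_j/\varepsilon_j\to J$. Here $J$ is affine, $J\ge0$ on $[0,R]$, and $J(r)=1$. Since $r\le R/2$,
$$0\le J(t)\le\max\{2,t/r\}\quad\text{on }[0,R].\tag{4.8}$$

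Let $y_j=Du(r,\varepsilon_j)$, the gradient of $u$ along $K_j$. The maps $Du$ and $U$ are differentiable at $x$ and constant along $K$. The matrix $D^2u(x)$ is symmetric and nonnegative, and $\mu(x)>0$. Hence
$$\frac{y_j-y}{|y_j-y|}\to(0,1),\qquad|W(y_j)-W(y)|=(\mu(x)+o(1))\varepsilon_j.\tag{4.9}$$

**A test function.** Fix $0<s<R$, and put
$$\phi=(s-t)_+,\qquad T_j=\overline X\cap\{0\le\eta\le w_j(t)\}.$$
For large $j$, the two bounding lines coincide with $K$ and $K_j$ within $\overline X\cap\{t\le s\}$. In particular they do not cross in $X\cap\{t\le s\}$.

By (4.4) and (N), for $\sigma_-$-a.e. $x'\in T_j\cap\{t<s\}$ the measure $\pi_{x'}$ gives no mass to $\{t<s\}\setminus T_j$. Jensen's inequality then gives
$$\pi_{x'}(\phi1_{T_j})=\pi_{x'}(\phi)\ge\phi(x').$$
Outside $T_j\cap\{t<s\}$, the nonnegative function $\phi1_{T_j}$ vanishes. So (4.3) gives $\sigma(\phi1_{T_j})\ge0$.

The field $V_0=A(\cdot,y)$ is Lipschitz on $\overline X$ and equals $V$ on $K\cap X$. Subtracting the divergence theorem for $\phi V_0$ from (4.2), we obtain
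$$\int_{K_j}\phi\,(V-V_0)\cdot\nu_{T_j}\le\int_{T_j}\big[(V-V_0)\cdot D\phi+(f-\operatorname{div}V_0)\phi\big]+\int_{T_j\cap\partial X}\phi\,V_0\cdot\nu.\tag{4.10}$$

**Passing to the limit.** We divide (4.10) by $\varepsilon_j$ and treat the terms in turn.

On $K_j$ we have $V-V_0=A(\cdot,y_j)-A(\cdot,y)$ and $\nu_{T_j}\to(0,1)$. By (Q) and (4.9), the left side has lower limit at least $\delta\mu(x)\int_0^R\phi\,dt$.

The set $T_j\cap\{t<s\}$ has width $O(\varepsilon_j)$ and shrinks to $[0,s]\times\{0\}$. The field $V-V_0$ is bounded, continuous in $X$, and zero on $K\cap X$. By bounded convergence, the term containing $D\phi$ tends to $0$. The other area term contributes at most $C\int_0^R\phi J\,dt$.

Near $e$ we have $X=\{t>\chi(\eta)\}$, with $\chi$ convex and Lipschitz and $\chi(0)=0$. The set $T_j\cap\partial X\cap\{t<s\}$ is the arc from $e$ to $e_j$, namely
$$0\le\eta\le\eta(e_j)=(J(0)+o(1))\varepsilon_j.$$
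On this arc $\nu\,d\mathcal H^1=(-1,\chi'(\eta))\,d\eta$. With $a=\chi'(0+)$, the boundary term therefore tends to $sJ(0)\Gamma$.

Altogether,
$$\delta\mu(x)\int_0^R\phi\,dt\le C\int_0^R\phi J\,dt+sJ(0)\Gamma .$$
Since $\int_0^R\phi\,dt=s^2/2$, this and (4.8) give (4.7) for $r\le s<R$. The case $s=R$ follows by continuity.

If $K$ is a chord, repeat the argument at $e'$ with the same $K_j$ and $\phi=(t-R/2)_+$. The boundary term becomes $\frac R2J(R)\Gamma'$. If $\Gamma'\le0$, we get $\mu(x)\le C\max_{[0,R]}J\le CR/r$. ∎

### 4.4 Proof of Theorem 3

It suffices to consider $x$ as in Lemma 8 with $d=d(x)\le1$. The supporting line at $e$ is at distance $r/|\mathbf N|$ from $x$. Hence
$$d\le r/|\mathbf N|,\qquad|\Gamma|\le C|\mathbf N|\le Cr/d.\tag{4.11}$$

If $R/r\ge d^{-1/2}$, take $s=rd^{-1/2}$ in (4.7). This gives $\mu(x)\le Cd^{-1/2}$.

If $R/r<d^{-1/2}$, Lemmas 7 and 8 give the same bound unless $K$ is a chord with $\Gamma>0$ and $\Gamma'>0$. In that remaining case, (4.7) with $s=R$ gives
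$$\mu(x)\le Cd^{-1/2}+C\,\Gamma/R.\tag{4.12}$$

**Case (a).** The sine of the angle between a chord of length $R$ and $\partial X$ is comparable to $R$. Thus $|\mathbf N|\approx1/R$, and $d\le CR^2$ by (4.11). For $R$ bounded below, $\Gamma/R\le C$. So assume that $R$ is small.

The smaller piece cut off by $K$ has area at most $CR^2$. By (4.5), either $m=0$ or $|Z|>0$. So for small $R$ we may take the smaller piece to be $\Omega_K$. Then (4.6) and the Lipschitz continuity of $A(\cdot,y)$ give $|A(e,y)\cdot\mathbf n|\le CR$.

Also $\big|\mathbf N/|\mathbf N|-\mathbf n\big|\le CR$. Therefore $\Gamma\le CR|\mathbf N|\le C$, and $\Gamma/R\le C/R\le Cd^{-1/2}$. This proves (1.3).

**Case (b).** We show that, for (1.2),
$$\Gamma,\Gamma'>0\ \text{ and }\ \Omega_K'\text{ contains a disc of radius }\rho\quad\Longrightarrow\quad\Gamma/R\le C(\rho).\tag{4.13}$$
The geometry here parallels the triangle lemma in [CFZ, §2.2].

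Reflect the coordinates if necessary so that $\Omega_K'\subset\{\eta\ge0\}$, and again write $\mathbf N=(-1,a)$ and $\mathbf N'=(1,-a')$. At points $x'\in K$ we have $A(x',y)=\gamma(x')(\zeta-x')$, where $\zeta=DH(y)$ is regarded as a point with coordinates $(\zeta_1,\zeta_2)$. Since $f=\gamma>0$, (4.6) gives $\zeta_2>0$.

The inequalities $\Gamma>0$ and $\Gamma'>0$ read $a\zeta_2>\zeta_1>R+a'\zeta_2$. Hence $a>a'$. We also have $X\subset\{a\eta\le t\le R+a'\eta\}$. If $(t_*,\eta_*)$ is the center of the disc, then
$$\eta_*\ge\rho,\qquad a\eta_*\le t_*-\rho,\qquad t_*+\rho\le R+a'\eta_* .$$
It follows that $R\ge2\rho$ and $-2\operatorname{diam}X/\rho\le a'<a\le\operatorname{diam}X/\rho$. This proves (4.13).

If $|Z|>0$, every $\Omega_K'$ contains a fixed disc inside $Z$. So (4.12) and (4.13) give (1.3).

**Case (c).** By (b) and (4.5), we may assume that $Z$ is a nondegenerate segment in $\partial X$. Call a chord *$\rho$-thin* if $\Omega_K'$ contains no disc of radius $\rho$. We have shown that $\mu\le C(\rho)d^{-1/2}$ at a.e. point not lying on a $\rho$-thin chord.

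Fix a disc $B_{\rho_0}(o)\subset X$. Since $\mu\in L^1$, Fubini's theorem in polar coordinates about $o$ gives a point $z_0$ in the relative interior of $Z$ such that the limit
$$U_*=\lim_{\tau\downarrow0}U(x_\tau),\qquad x_\tau=z_0+\tau(o-z_0),$$
exists.

Let $K$ be $\rho$-thin with $\rho<\rho_0/2$. By (N), $z_0\in\Omega_K'\setminus K$. If $x_\tau\in\Omega_K'$, then $\Omega_K'$ contains half of $B_{\tau\rho_0}(x_\tau)$, so $\tau\le2\rho/\rho_0$. Thus $K$ passes through some $x_\tau$ with $0<\tau\le2\rho/\rho_0$. Given $\varepsilon>0$, we can therefore choose $\rho$ so that $|U-U_*|\le\varepsilon$ along all $\rho$-thin chords.

Let $\Pi$ be the nearest-point projection onto $\overline B_\varepsilon(U_*)$, and put $U_\varepsilon=U-\Pi(U)$. Then $|DU_\varepsilon|\le C\mu$ a.e. Also $DU_\varepsilon=0$ a.e. on $\{U_\varepsilon=0\}$, and this set contains every point of $X$ on a $\rho$-thin chord. Hence $|DU_\varepsilon|\le C_\varepsilon d^{-1/2}$, and $U_\varepsilon\in C^{1/2}(\overline X)$.

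Since $|U-U_*-U_\varepsilon|\le\varepsilon$ and $\varepsilon$ is arbitrary, $U$ is uniformly continuous. So is $Du=W^{-1}(U)$. ∎

## 5. Proof of Theorem 4

**Construction.** Write $x=(x_1,x'',s)$ with $x''\in\mathbb R^{n-2}$, so that $s>0$ in $X=B_1(e_n)$. For $0\le t\le\frac12$, set
$$\varepsilon(t)=e^{-1/t},\quad\xi(t)=\int_0^t\varepsilon^2\qquad\text{if }n=2,$$
$$\varepsilon(t)=1,\quad\xi(t)=0\qquad\text{if }n\ge3.$$
Let $\kappa=0$ if $q\ge2$, and $\kappa=1$ if $q<2$. Define
$$P(t)=\Big(\kappa+\int_0^t\varepsilon\Big)^{1/(q-1)},\qquad u(x)=P(0)x_1+\int_0^{1/2}P'(t)\big(x_1-\xi(t)-ts\big)_+\,dt .$$
Then $u\in\mathcal K$ with $\ell_\emptyset=P(0)x_1$.

The slices $K_t=\overline X\cap\{x_1=\xi(t)+ts\}$, $0<t<\frac12$, foliate an open set $E\subset X$. The set $X\setminus E$ consists of two convex pieces, and $u$ is affine on each. On $E$ we have
$$dx=J\,dt\,dx''ds,\qquad Dt=\frac{e_1-te_n}J,\qquad J=\xi'(t)+s .$$
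The hyperplane containing $K_t$ is at distance at most $0.51$ from $e_n$, so it is uniformly transversal to $\partial X$. Hence surface measure on $\partial X\cap\overline E$ is comparable to $J\,d\mathcal H^{n-2}dt$.

On $K_t\cap X$ the gradient is constant:
$$Du=P(t)e_1-\Big(\int_0^t\tau P'(\tau)\,d\tau\Big)e_n,\qquad P\le|Du|\le2P .$$
Since $(q-1)P^{q-2}P'=\varepsilon$, the field $W(Du)$ is bounded and locally Lipschitz in $X$, and
$$0\le\operatorname{div}W(Du)\le C\frac\varepsilon J1_E\in L^1(X).\tag{5.1}$$
The lower bound holds because $DW$ and $D^2u$ are nonnegative symmetric matrices.

**Failure of regularity.** If $n\ge3$, every $K_t$ contains the origin, and the gradients along different $K_t$ differ. So $Du$ has no limit at the origin.

If $n=2$, the points $(0,\xi(t))$ and $((1+t)\xi(t),\xi(t))$ of $X$ are at distance at most $e^{-2/t}$. The values of $\partial_1u$ at these points differ by
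$$P(t)-P(0)=e^{-(\alpha+o(1))/t}\quad\text{as }t\to0.$$
So $u\notin C^{1,\theta}(\overline X)$ for $\theta>\alpha/2$.

**Two inequalities.** Let $v\in\mathcal K$ and $\phi=v-u$. We claim that, with $C$ independent of $v$,
$$\int_{\partial X}\phi_-\le C\int_X|\phi|,\tag{5.2}$$
$$\int_E\frac\varepsilon J\,\phi_+\le C\int_{\partial X}\phi_++C\int_X\phi_+.\tag{5.3}$$

The function $\phi$ is convex on each $K_t$ and on the two pieces of $X\setminus E$. A convex function on a convex set of diameter at most $2$ is bounded below by $-C\int_B|\phi|$ whenever the set contains a relative ball $B$ of fixed radius. Apply this to the two pieces. Apply it also to each $K_t$, with $B$ the concentric ball of radius $1/8$, on which $J\ge\frac12$. Integrating in $t$ gives (5.2).

To prove (5.3) for $n\ge3$, fix $(x_1,s)$. The corresponding slice of $X$ is a ball $\{|x''|<\rho\}$ with $\rho^2=2s-s^2-x_1^2\le2s$. Since $u$ does not depend on $x''$, the function $\phi_+$ is convex on this ball. Hence
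$$\int_{|x''|<\rho}\frac{\phi_+}s\,dx''\le\frac2{\rho^2}\cdot\frac\rho{n-2}\int_{|x''|=\rho}\phi_+\,d\mathcal H^{n-3}.$$
Surface measure on $\partial X$ is $\rho^{-1}d\mathcal H^{n-3}dx_1ds$, and $\varepsilon/J=1/s$. Integrating in $(x_1,s)$ gives (5.3).

For $n=2$, parametrize $K_t$ by $s\in[s_0,s_1]$, where $s_1-s_0>1>2\varepsilon$. For $s_0\le s\le s_0+\varepsilon$, convexity gives $\phi_+(s)\le\phi_+(s_0)+\phi_+(s+\varepsilon)$. Since $J=\varepsilon^2+s$,
$$\varepsilon\int_{s_0}^{s_1}\phi_+\,ds\le\varepsilon^2\phi_+(s_0)+2\varepsilon\int_{s_0+\varepsilon}^{s_1}\phi_+\,ds\le(J\phi_+)(s_0)+2\int_{s_0}^{s_1}J\phi_+\,ds .$$
Integrating in $t$ gives (5.3).

**Minimality.** Let $V=W(Du)+N(x-e_n)$. By (2.2) and (5.1),
$$\int_XV\cdot D\phi\ge(N-C)\int_{\partial X}\phi_+-(N+C)\int_{\partial X}\phi_--nN\int_X|\phi|-C\int_E\frac\varepsilon J\phi_+,$$
with $C$ independent of $N$. Fix $N$ large. By (5.2) and (5.3), there is $M$ such that
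$$\max_{\|f\|_\infty\le M}\int_X\big(V\cdot D\phi+f\phi\big)=\int_XV\cdot D\phi+M\int_X|\phi|\ge0\quad\text{for all }v\in\mathcal K .$$

The integral on the left is affine in each of $v$ and $f$. The set $\mathcal K$ is convex, and the ball of $L^\infty$ is convex and weak-\* compact. By the minimax theorem [Si], a single $f$ makes this integral nonnegative for all $v\in\mathcal K$. For this $f$, the integral is the first variation at $u$ of the convex functional in Theorem 4. Hence $u$ is a minimizer. ∎
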